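# Closed relations in elliptic algebras, the associative Yang-Baxter equation and Dedekind sums

Claude

*Autonomous unpublished manuscript*

**Abstract**

Mostovskii and Zotov found that, in the three- and four-dimensional Sklyanin algebras, the products of the generators with a fixed linear element obey Sklyanin relations with doubled Planck constant, up to central terms. We extend this construction to all Feigin-Odesskii algebras $Q_{n,k}$ and to products of any degree $m$. For every $\hbar$, the products satisfy the relations with Planck constant $m\hbar$ modulo the ideal generated by one space of cubic elements, which does not depend on $m$. The generic dimension of this space is $\frac12\binom n3+n^2s(k,n)$, where $s(k,n)$ is the Dedekind sum. Finally, we prove that for generic parameters the two known examples are the only noncommutative algebras of the family in which the quadratic products close in a central quotient.

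# 1 Introduction

We first collect the known facts that are needed and then describe the results.

## 1.1 An overview

**Elliptic algebras.** Fix coprime integers $n>k\ge1$ with $n\geq 3$. Let $\Lambda=\mathbb Z+\tau\mathbb Z$ with $\mathrm{Im}\,\tau>0$, and write $\mathbf e(z)=e^{2\pi\imath z}$. In terms of the Kronecker function (A.1), set

$$\Phi_{\alpha,\beta}(u,v)=\mathbf e\Big(\frac{\beta u+\alpha v+\alpha\beta\tau}{n}\Big)\,\phi(u+\alpha\tau,\,v+\beta\tau\,|\,n\tau),\qquad \alpha,\beta\in\mathbb Z_n. \tag{1.1}$$

Let $V$ have basis $x_i$, $i\in\mathbb Z_n$. The elliptic $R$-matrix is

$$R(u,v)(x_i\otimes x_j)=\sum_{p+q=i+j}\Phi_{p-i,\,k(q-i)}(u,v)\,x_p\otimes x_q . \tag{1.2}$$

Put $N(a)=R(-a,a)$ and $M(a)=R(a,a)$. Denote by $\mathcal R(a)\subset V\otimes V$ the image of $N(a)$. For $a\in\Lambda$ we take the image of the residue of $N$ instead. The algebra of Feigin and Odesskii [2] is

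$$\mathcal A=Q_{n,k}(\hbar)=TV/(\mathcal R(\hbar))=\bigoplus_{d\ge0}\mathcal A_d . \tag{1.3}$$

In the notation of [3, 4] it is $Q_{n,k}(E,\hbar/n)$ with $E=\mathbb C/\Lambda$. The algebra $Q_{n,n-1}$ is commutative [3]. The algebras $Q_{3,1}$ and $Q_{4,1}$ are the three- and four-dimensional Sklyanin algebras, see [5, 6].

We call $\hbar$ non-torsion if $\hbar\notin\mathbb Q\Lambda$. In that case $\mathcal A$ has Hilbert series $(1-t)^{-n}$ [4, Theorem 1.1].

**Products with a fixed element.** For $U\in\mathcal A$ and $c=\sum c_{pq}\,x_p\otimes x_q$, define

$$X_p(U)=Ux_p,\qquad Y_p(U)=x_pU,\qquad D(c,U)=\sum_{p,q}c_{pq}\,x_pUx_q .$$

Then

$$\sum c_{pq}\,Y_p(U)Y_q(U')=D(c,U)\,U',\qquad \sum c_{pq}\,X_p(U')X_q(U)=U'\,D(c,U). \tag{1.4}$$

Mostovskii and Zotov [1] computed $D(c,U)$ in two cases, for linear $U$ and for $c$ a Sklyanin relation with doubled Planck constant.

- In the four-dimensional algebra, it is a combination of four cubic elements, each a quadratic Casimir element times a generator [1, Lemma 2.1]. Substitution into (1.4) gives the closed relations of [1, Theorem 2.1].
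- In the three-dimensional algebra, it is a multiple of the central cubic [1, Lemma 6.1, Theorem 6.1].

Both proofs are explicit computations in the free algebra. The authors ask which other quadratic algebras allow such a construction.

**Related constructions.** The algebra $Q_{n,k}$ maps to a twisted homogeneous coordinate ring [2, 5]. In that ring a rescaling of $\hbar$ is easy to see, because the relations vanish on the graph of a translation proportional to $\hbar$. Passing to it, however, imposes more relations than are needed. For $k=1$ it kills $n(n-3)/2$ quadratic elements, including the Casimir elements whose values enter [1, Theorem 2.1].

Our main tool is Polishchuk's associative Yang-Baxter equation [7], which relates $R$-matrices with different Planck constants. We also use the degeneration of $Q_{n,k}$ to a skew polynomial ring, studied by Matviichuk, Pym and Schedler [8].

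## 1.2 Purpose of the paper

**Closed relations in all degrees.** Define

$$\mathcal C=\mathrm{span}\{D(c,U):\ c\in\mathcal R(2\hbar),\ U\in V\}\subset\mathcal A_3 . \tag{1.5}$$

We prove that higher degrees require no further relations. For all $n,k,\hbar,m$ and every $U\in\mathcal A_{m-1}$, the elements $Y_p(U)$ satisfy the relations of $Q_{n,k}(m\hbar)$ in $\mathcal A/(\mathcal C)$. The same holds for $X_p(U)$ (Theorem 3.1).

**The number of cubic elements.** A priori (1.5) involves $n\binom n2$ elements. Let $((t))=t-\lfloor t\rfloor-\frac12$ for $t\notin\mathbb Z$ and $((t))=0$ for $t\in\mathbb Z$. Put

$$d(n,k)=\frac12\binom n3+n^2s(k,n),\qquad s(k,n)=\sum_{t\in\mathbb Z_n}((t/n))\,((kt/n)). \tag{1.6}$$

On the set

$$\mathcal P=\{(\tau,\hbar):\ 2\hbar\notin\Lambda,\ 3\hbar\notin\Lambda\}$$

we show that $\dim\mathcal C\le d(n,k)$, with equality for generic parameters (Theorem 4.1). For $k=1$, equality holds on all of $\mathcal P$, and $\mathcal C$ has an explicit basis (Theorem 5.1). Some values are:

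| $(n,k)$ | $(3,1)$ | $(4,1)$ | $(5,2)$ | $(7,2)$ | $(7,3)$ | $(n,1)$ | $(n,n-1)$ |
|---|---|---|---|---|---|---|---|
| $d(n,k)$ | $1$ | $4$ | $5$ | $21$ | $14$ | $\binom n3$ | $0$ |

The first two columns account for the cubic elements found in [1].

**Central quotients.** Let $\mathcal Z$ be the ideal generated by the homogeneous central elements of positive degree. If $n\le4$ or $k=n-1$, then $\mathcal C\subset\mathcal Z$ on $\mathcal P$. In all other cases, for generic parameters and generic $U\in V$, the elements $Y_p(U)$ satisfy fewer than $\binom n2$ independent quadratic relations modulo $\mathcal Z$ (Theorem 6.1). For $k=1$ and $n\ge5$ we also prove $\mathcal C\not\subset\mathcal Z$ for every curve and every non-torsion $\hbar$ (Theorem 6.2).

For $1<k<n-1$, the equality $\dim\mathcal C=d(n,k)$ and the negative result are proved only for generic parameters. We do not know whether $\dim\mathcal C$ can drop at special points of $\mathcal P$.

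**Organization of the paper.** Section 2 contains the properties of the spaces $\mathcal R(a)$. The closed relations are derived in Section 3, and $\dim\mathcal C$ is computed in Section 4. Section 5 deals with $k=1$ and Section 6 with central quotients. Elliptic identities are listed in Appendix A, and the $R$-matrix identities are verified in Appendix B.

# 2 The $R$-matrix and the spaces of relations

## 2.1 Basic identities

Let $P$ be the permutation operator. The poles of $R$ lie at $u\in\Lambda$ and $v\in\Lambda$, and $R(u,v)-1/u-P/v$ is holomorphic at the origin. Hence $\mathcal R(0)=\wedge^2V$.

The associative Yang-Baxter equation and unitarity read

$$R_{12}(u,v)R_{23}(u',v')=R_{13}(u',v+v')R_{12}(u-u',v)+R_{23}(u'-u,v')R_{13}(u,v+v'), \tag{2.1}$$

$$R(u,v)R(-u,v)=\wp(v)-\wp(u). \tag{2.2}$$

Both are known. Appendix B checks them in the normalization (1.2).

The operator $R_{\hbar/n}(z)$ of [4] is a scalar multiple of $R(-nz,\hbar)$. So the quantum Yang-Baxter equation proved in [4] states that, with $R(u)=R(u,\hbar)$,

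$$G(u,u'):=R_{12}(u)R_{23}(u+u')R_{12}(u')=R_{23}(u')R_{12}(u+u')R_{23}(u). \tag{2.3}$$

Let $\mathsf Sx_p=\mathbf e(p/n)x_p$ and $\mathsf Tx_p=x_{p+1}$, and let $kk'\equiv1 \pmod n$. The $R$-matrix commutes with $\mathsf S\otimes\mathsf S$ and $\mathsf T\otimes\mathsf T$. Directly from (1.1),

$$N(a+1)=(\mathsf S^{k+1}\otimes1)\,N(a)\,(\mathsf S^{-1}\otimes\mathsf S^{-k}),$$

$$N(a+\tau)=\mathbf e\big(\tfrac{2a+\tau}n\big)(\mathsf T^{k'+1}\otimes1)\,N(a)\,(\mathsf T^{-k'}\otimes\mathsf T^{-1}).$$

Thus, for $\lambda=r+s\tau\in\Lambda$ and $H_\lambda=\mathsf S^{r(k+1)}\mathsf T^{s(k'+1)}$,

$$\mathcal R(a+\lambda)=(H_\lambda\otimes1)\mathcal R(a)=(1\otimes H_\lambda^{-1})\mathcal R(a). \tag{2.4}$$

**Lemma 2.1** *If $2a\notin\Lambda$, then $\mathcal R(a)=\ker M(a)$ and $\operatorname{im}M(a)=\ker N(a)$. Moreover, $\dim\mathcal R(a)=\binom n2$.*

**Proof.** By (2.2), $MN=NM=0$. Suppose that $M(a)\xi=0$. Differentiating $R(-u,a)R(u,a)\xi=(\wp(a)-\wp(u))\xi$ at $u=a$ gives

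$$N(a)\,\partial_uR(a,a)\,\xi=-\wp'(a)\,\xi .$$

Since $\wp'(a)\ne0$, we get $\ker M(a)=\operatorname{im}N(a)$. The ranks of $M$ and $N$ therefore add up to $n^2$, which gives the second equality.

Both ranks are lower semicontinuous, so they are constant on $\mathbb C\setminus\frac12\Lambda$. As $a\to0$, we have $aN(a)\to P-1$ and $aM(a)\to P+1$. Hence the ranks are $\binom n2$ and $\binom{n+1}2$. ■

## 2.2 Addition of Planck constants

We write $\mathcal R_{ij}(a)\subset V^{\otimes3}$ for $\mathcal R(a)$ placed in the factors $i,j$ and tensored with $V$ in the remaining factor. Setting $(u,v,u',v')=(-a,a,-a-b,b)$ in (2.1) gives

$$N_{13}(a+b)\,R_{12}(b,a)=N_{12}(a)\,R_{23}(-a-b,b)-N_{23}(b)\,R_{13}(-a,a+b). \tag{2.5}$$

**Lemma 2.2** *Suppose that $a\in\Lambda$, or $b\in\Lambda$, or $a-b\notin\Lambda$. Then*

$$\mathcal R_{13}(a+b)\subset\mathcal R_{12}(a)+\mathcal R_{23}(b). \tag{2.6}$$

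**Proof.** By (2.4), the operator $H_\lambda\otimes1\otimes H_\mu^{-1}$ turns (2.6) for $(a,b)$ into (2.6) for $(a+\lambda,b+\mu)$. So $a$ and $b$ may be shifted by periods.

Let $a=0$ and $\xi\in\mathcal R_{13}(b)$. Then $P_{12}\xi\in\mathcal R_{23}(b)$ and $\xi-P_{12}\xi\in\mathcal R_{12}(0)$, which proves (2.6). The case $b=0$ is the same with $P_{23}$.

Now let $a,b,a-b\notin\Lambda$. Multiply (2.5) on the right by $R_{12}(-b,a)$ and use (2.2):

$$(\wp(a)-\wp(b))\,N_{13}(a+b)=B_1-B_2, \tag{2.7}$$

$$B_1=N_{12}(a)R_{23}(-a-b,b)R_{12}(-b,a),\qquad B_2=N_{23}(b)R_{13}(-a,a+b)R_{12}(-b,a).$$

If $a+b\notin\Lambda$, then $\wp(a)\ne\wp(b)$, and (2.6) follows.

There remains the case $b=-a$ with $2a\notin\Lambda$. Put $b=\epsilon-a$ and let $\epsilon\to0$. The left-hand side of (2.7) tends to $\wp'(a)(P_{13}-1)$, whose image is $\mathcal R_{13}(0)$. The operator $B_1$ has at most a simple pole, with residue $-N_{12}(a)M_{12}(a)=0$. So $B_1$ is regular at $\epsilon=0$, and hence so is $B_2$.

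The identities $M_{12}(a)B_1=0$ and $M_{23}(b)B_2=0$ persist at $\epsilon=0$. By Lemma 2.1, the images of $B_1$ and $B_2$ at this point lie in $\mathcal R_{12}(a)$ and $\mathcal R_{23}(-a)$, respectively. ■

The excluded case $a=b$ is the source of the space $\mathcal C$.

# 3 Closed relations in all degrees

**Theorem 3.1** *Let $\hbar\in\mathbb C$ and $m\ge1$ be arbitrary. For all $c\in\mathcal R(m\hbar)$ and $U\in\mathcal A_{m-1}$, the element $D(c,U)$ lies in the ideal $(\mathcal C)$. Consequently, for any $U'\in\mathcal A$, the relations*

$$\sum c_{pq}\,Y_p(U)Y_q(U')=0,\qquad \sum c_{pq}\,X_p(U')X_q(U)=0 \tag{3.1}$$

*hold in $\mathcal A/(\mathcal C)$. In particular, both $x_p\mapsto x_pU$ and $x_p\mapsto Ux_p$ define homomorphisms*

$$Q_{n,k}(m\hbar)\longrightarrow Q_{n,k}(\hbar)/(\mathcal C).$$

*Conversely, any ideal modulo which (3.1) holds for $m=2$ and all $U,U'\in V$ contains all components of $(\mathcal C)$ of degree at least four.*

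**Proof.** We use induction on $m$. For $m=1$ the claim consists of the defining relations, and for $m=2$ it is (1.5). For $m\ge3$, put

$$(m_1,m_2)=\begin{cases}(m-2,\,2)&\text{if }(m-2)\hbar\in\Lambda,\\ (m-1,\,1)&\text{otherwise.}\end{cases}$$

In both cases Lemma 2.2 applies to $a=m_1\hbar$ and $b=m_2\hbar$.

By linearity we may assume that $U=U_1yU_2$, with $U_i\in\mathcal A_{m_i-1}$ and $y\in V$. Consider the linear map

$$V^{\otimes3}\to\mathcal A/(\mathcal C),\qquad x\otimes y\otimes z\mapsto xU_1yU_2z .$$

By the induction hypothesis it vanishes on $\mathcal R_{12}(m_1\hbar)$ and on $\mathcal R_{23}(m_2\hbar)$. By (2.6) it vanishes on $\mathcal R_{13}(m\hbar)$. This gives $D(c,U)\in(\mathcal C)$, and (3.1) follows from (1.4).

For the converse, note that for $m=2$ and $U'\in V$ the left-hand sides of (3.1) span $\mathcal C\mathcal A_1+\mathcal A_1\mathcal C$. This space generates $(\mathcal C)$ in degrees at least four. ■

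# 4 The number of cubic elements

## 4.1 The third graded component

Introduce three subspaces of $V^{\otimes3}$:

$$W=\mathcal R_{12}(\hbar)+\mathcal R_{23}(\hbar),\qquad \Sigma=W+\mathcal R_{13}(2\hbar),\qquad K=\operatorname{im}M_{12}(\hbar)+\operatorname{im}M_{13}(2\hbar).$$

Then $\mathcal A_3=V^{\otimes3}/W$ and $\mathcal C=\Sigma/W$. On $\mathcal P$, the space $\mathcal C$ is the image of

$$\psi:V^{\otimes3}\to\mathcal A_3,\qquad \psi(\xi)=N_{13}(2\hbar)\,\xi \bmod W .$$

The map $\psi$ kills $\operatorname{im}M_{13}(2\hbar)$ by (2.2). It kills $\operatorname{im}M_{12}(\hbar)$ by (2.5) with $a=b=\hbar$. Thus

$$K\subset\ker\psi,\qquad \dim\mathcal C\le\operatorname{codim}K. \tag{4.1}$$

The next lemma uses the fusion operator of [4].

**Lemma 4.1** *At every point of $\mathcal P$ we have $\dim\mathcal A_3=\binom{n+2}3$.*

**Proof.** Let $I=\mathcal R_{12}(\hbar)\cap\mathcal R_{23}(\hbar)$. By Lemma 2.1, $I=\ker M_{12}(\hbar)\cap\ker M_{23}(\hbar)$. We claim that also $I=\operatorname{im}G(-\hbar,-\hbar)$. The image lies in $I$ by (2.3).

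Conversely, let $\xi\in I$. By (2.3), $G(u,u')\xi$ vanishes for $u'=\hbar$ and for $u=\hbar$. So near $(\hbar,\hbar)$ it equals $(u-\hbar)(u'-\hbar)\zeta(u,u')$ with $\zeta$ holomorphic. By (2.2),

$$G(-u',-u)\,G(u,u')=(\wp(\hbar)-\wp(u))(\wp(\hbar)-\wp(u'))(\wp(\hbar)-\wp(u+u')).$$

Therefore

$$G(-\hbar,-\hbar)\,\zeta(\hbar,\hbar)=\wp'(\hbar)^2\big(\wp(\hbar)-\wp(2\hbar)\big)\,\xi .$$

The scalar is nonzero on $\mathcal P$, which proves the claim.

Being both a kernel and an image, $I$ has upper and lower semicontinuous dimension. Since $\mathcal P$ is connected, $\dim I$ is constant, and so is $\dim\mathcal A_3$. Its value is known for non-torsion $\hbar$. ■

## 4.2 Trigonometric limit

Let $\mathrm{Im}\,\tau\to+\infty$. By (A.4), $R(u,v)$ converges locally uniformly for $u,v\notin\mathbb Z$. The limit satisfies

$$R^0(u,v)(x_i\otimes x_i)=\pi(\cot\pi u+\cot\pi v)\,x_i\otimes x_i$$

and, for $i\ne j$,

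$$R^0(u,v)(x_i\otimes x_j)=\frac{\pi\,\mathbf e(u\,\sigma_{ki,kj})}{\sin\pi u}\,x_i\otimes x_j+\frac{\pi\,\mathbf e(v\,\sigma_{ij})}{\sin\pi v}\,x_j\otimes x_i ,$$

where $\sigma_{ij}=(((j-i)/n))$. Put $\lambda_{ij}=\sigma_{ij}+\sigma_{ki,kj}$ and $\mu_{ij}=\sigma_{ij}-\sigma_{ki,kj}$. For $2a\notin\mathbb Z$,

$$\begin{aligned}\operatorname{im}N^0(a)&=\mathrm{span}\{x_i\otimes x_j-\mathbf e(a\lambda_{ij})\,x_j\otimes x_i\},\\ \operatorname{im}M^0(a)&=\mathrm{span}\{x_i\otimes x_j+\mathbf e(a\mu_{ij})\,x_j\otimes x_i\}.\end{aligned} \tag{4.2}$$

The limit algebra $\mathcal A^0$ is thus the skew polynomial ring with relations $x_ix_j=\mathbf e(\hbar\lambda_{ij})x_jx_i$, cf. [8]. The superscript $0$ will mark the spaces built from $R^0$.

Define $\varepsilon(i,j,l)=-2(\sigma_{ij}+\sigma_{jl}+\sigma_{li})$. This number vanishes if two indices coincide. Otherwise it equals $\pm1$, according to the cyclic order of $i,j,l$.

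Write $\varepsilon'(i,j,l)=\varepsilon(ki,kj,kl)$. Call a three-element subset of $\mathbb Z_n$ *concordant* if $\varepsilon=\varepsilon'$ on it. The same triples govern the point variety of $\mathcal A^0$ [9].

**Lemma 4.2** *There are $d(n,k)$ concordant triples. For real irrational $\hbar$,*

$$\dim\mathcal C^0=\operatorname{codim}K^0=d(n,k).$$

**Proof.** The count is a form of the classical relation between Dedekind sums and inversions [10]. Expand $\sum_{i,j,l\in\mathbb Z_n}\varepsilon\varepsilon'$ into nine sums. Three of them equal $4n^2s(k,n)$. The other six vanish, because $\sum_t((t/n))=0$. So the concordant triples outnumber the others by $12n^2s(k,n)/6$, and there are $d(n,k)$ of them.

In $\mathcal A^0$ we have

$$x_ix_lx_j-\mathbf e(2\hbar\lambda_{ij})\,x_jx_lx_i=\mathbf e(2\hbar\lambda_{ij})\Big(\mathbf e\big(-\tfrac\hbar2(\varepsilon+\varepsilon')(i,l,j)\big)-1\Big)x_jx_lx_i . \tag{4.3}$$

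Hence $\mathcal C^0$ is spanned by the monomials of the concordant triples.

Modulo $K^0$, the transpositions $(12)$ and $(13)$ change a basis tensor by nonzero factors given by (4.2). A tensor with a repeated index can be brought to the form $x_i\otimes x_i\otimes x_j$, which lies in $K^0$.

The six tensors with distinct indices $i,j,l$ form a hexagon under the two transpositions. The product of the factors around it is

$$\mathbf e\big(3\hbar(\mu_{ij}+\mu_{jl}+\mu_{li})\big)=\mathbf e\big(-\tfrac{3\hbar}2(\varepsilon-\varepsilon')(i,j,l)\big).$$

These tensors contribute one dimension to the quotient if the product is $1$, and none otherwise. The product is $1$ exactly for the concordant triples. ■

## 4.3 The Dedekind sum

**Theorem 4.1** *At every point of $\mathcal P$,*

$$\dim\mathcal C\le\frac12\binom n3+n^2s(k,n).$$

*Equality holds outside a proper analytic subset of $\mathcal P$.*

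**Proof.** Fix a real irrational $\hbar$ and take $\mathrm{Im}\,\tau$ large. The spaces $\Sigma$ and $K$ are images of convergent matrices. So $\dim\Sigma\ge\dim\Sigma^0$ and $\dim K\ge\dim K^0$ at this point, and also in a neighbourhood of it in $\mathcal P$.

By Lemma 4.1, $\dim W=\dim W^0$. Together with (4.1) and Lemma 4.2, this gives

$$d(n,k)=\dim\mathcal C^0\le\dim\mathcal C\le\operatorname{codim}K\le\operatorname{codim}K^0=d(n,k)$$

on a nonempty open set.

Finally, $\dim\mathcal C=\dim\Sigma-\dim W$, where $\dim W$ is constant. The number $\dim\Sigma$ is the rank of a holomorphic matrix on the connected manifold $\mathcal P$. It attains its maximum outside a proper analytic subset. ■

# 5 The Sklyanin algebras $Q_{n,1}$

## 5.1 Realization by theta functions

Let $k=1$. Identify $x_i$ with the theta function $\sum_{l\equiv i\,(n)}\mathbf e(lz+l^2\tau/2n)$ of order $n$. Tensors then become functions of several variables. Formula (B.1) gives

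$$(N(a)F)(x,y)=\phi\big(x-y+\tfrac{2a}n,-a\big)\Big[F\big(x+\tfrac an,y-\tfrac an\big)-F\big(y-\tfrac an,x+\tfrac an\big)\Big].$$

So for every $a\notin\Lambda$, the kernel of $N(a)$ is $S^2V$. The space $\mathcal R(a)$ consists of the functions $c$ with

$$c\big(x,y+\tfrac{2a}n\big)=\phi(x-y,-a)\,H\big(x+\tfrac an,y+\tfrac an\big),\qquad H\in\wedge^2V. \tag{5.1}$$

This is the description of the relations due to Feigin and Odesskii [2, 3]. It implies

$$c\big(y,x+\tfrac{2a}n\big)=\rho_a(x-y)\,c\big(x,y+\tfrac{2a}n\big),\qquad \rho_a(t)=\frac{\theta_1(a+t)}{\theta_1(a-t)}. \tag{5.2}$$

**Theorem 5.1** *Let $k=1$ and $(\tau,\hbar)\in\mathcal P$. The cubic elements*

$$C_{ilj}=\sum_{p+q=i+j}\Phi_{p-i,q-i}(-2\hbar,2\hbar)\,x_px_lx_q\in\mathcal A_3$$

*are totally antisymmetric in $i,l,j$. Those with $i<l<j$ form a basis of $\mathcal C$. For $U=\sum u_lx_l$ and any $U'$,*

$$\sum_{p+q=i+j}\Phi_{p-i,q-i}(-2\hbar,2\hbar)\,Y_p(U)Y_q(U')=\sum_lu_l\,C_{ilj}\,U' .$$

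**Proof.** The last formula is (1.4). We have $C_{ilj}=\psi(x_i\otimes x_l\otimes x_j)$. The map $\psi$ kills the tensors symmetric in the factors $1,3$. By (4.1) it also kills those symmetric in the factors $1,2$, since $\operatorname{im}M(\hbar)=\ker N(\hbar)=S^2V$. Hence $\psi$ is alternating.

Next we show that $\mathcal R_{12}(\hbar)\cap\mathcal R_{13}(2\hbar)=0$. For $F$ in this intersection, put

$$f(x,y,z)=F(x,\ y+2\hbar/n,\ z+4\hbar/n).$$

By (5.2),

$$f(y,x,z)=\rho_\hbar(x-y)f(x,y,z),\qquad f(z,y,x)=\rho_{2\hbar}(x-z)f(x,y,z).$$

Applying these two relations alternately, three times each, we get

$$f=\rho(x-y)\,\rho(y-z)\,\rho(z-x)\,f,\qquad \rho=\rho_\hbar\,\rho_{2\hbar}.$$

Since $2\hbar,3\hbar\notin\Lambda$, the function $\rho(t)$ has a pole at $t=\hbar$. The factor is therefore not identically $1$, and $f=0$.

Thus $\dim\Sigma\ge2n\binom n2$. Lemma 4.1 gives $\dim W=2n\binom n2-\binom n3$. Hence $\dim\mathcal C\ge\binom n3$, and the listed elements are independent. ■

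## 5.2 Back to the three- and four-dimensional algebras

Let $(\tau,\hbar)\in\mathcal P$ and $\sigma=(n-2)\hbar/n$. The homomorphism from $Q_{n,1}(\hbar)$ to the twisted homogeneous coordinate ring is

$$F\mapsto F(z,\ z-\sigma,\ z-2\sigma,\ \dots).$$

By (5.1), $c(z,z-2\sigma)=0$ for $c\in\mathcal R(2\hbar)$. So $\mathcal C$ lies in the kernel.

For $n=3$ this kernel is generated by a central cubic $\Omega$ [11]. For $n=4$ it is generated by two central quadratic elements $\Omega_1,\Omega_2$ [12]. Both facts are recalled in [5]. Theorems 3.1 and 5.1 now give the following.

**Corollary 5.1** *Let $(\tau,\hbar)\in\mathcal P$, $m\geq2$, $c\in\mathcal R(m\hbar)$ and $U\in\mathcal A_{m-1}$. Then*

$$D(c,U)\in\Omega\,\mathcal A_{m-2}\ \text{ in }Q_{3,1},\qquad D(c,U)\in\Omega_1\mathcal A_{m-1}+\Omega_2\mathcal A_{m-1}\ \text{ in }Q_{4,1}.$$

For $m=2$ this gives the closure statements of [1, Theorems 6.1 and 2.1], where the coefficients are computed explicitly.

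For $n=3$ and $m=3$ we obtain $\sum c_{pq}Y_pY_q=\Omega\sum_p\gamma_pY_p$, with constants $\gamma_p$ depending on $c$ and $U$. So the cubic elements $Y_p=x_pU$ close in every central quotient $\Omega=\delta$, whereas the quadratic elements of [1, Theorem 6.1] are treated at $\delta=0$. Algebras of this kind are closely related to the noncommutative cubic surfaces of [13, 14].

# 6 Central quotients

Let $Z_d$ be the space of central elements of degree $d$. On $\mathcal P$ we have $\mathcal C\subset\mathcal Z$ for $(n,k)=(3,1),(4,1)$ by Corollary 5.1. The same holds for $k=n-1$, where $d(n,k)=0$.

Suppose that the $Y_p(U)$ obey $\binom n2$ relations with independent quadratic parts and with lower terms in $\mathcal Z$, as in [1]. Then they obey $\binom n2$ homogeneous quadratic relations in $\mathcal A/\mathcal Z$. We show that, generically, this fails for all remaining $(n,k)$.

## 6.1 Generic parameters

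Put $g=\gcd(n,k+1)$ and $\ell=n/g$. If $k\ne n-1$, then $\ell\ge2$.

**Lemma 6.1** *For real irrational $\hbar$, the center of $\mathcal A^0$ is generated by the monomials $\Omega_r=\prod_{t\equiv r\,(g)}x_t$, $r\in\mathbb Z_g$, of degree $\ell$.*

**Proof.** The center is spanned by monomials. The monomial $\prod x_t^{\nu_t}$ is central if and only if $\sum_t\nu_t\lambda_{tj}=0$ for all $j$. This is a convolution equation on $\mathbb Z_n$.

The Fourier transform of $t\mapsto\lambda_{0t}$ vanishes at $r=0$. At $r\ne0$ it equals

$$\tfrac\imath2\big(\cot(\pi r/n)+\cot(\pi k'r/n)\big).$$

So it vanishes exactly when $(k+1)r\equiv0\pmod n$. The equation therefore says that $\nu$ has period $g$. ■

**Theorem 6.1** *Let $n\ge5$ and $k\ne n-1$. For $(\tau,\hbar,U)$ outside a proper analytic subset of $\mathcal P\times V$, the space*

$$\mathcal W=\Big\{c\in V\otimes V:\ \sum c_{pq}\,Y_p(U)Y_q(U)\in\mathcal Z\Big\}$$

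*has dimension less than $\binom n2$.*

**Proof.** The spaces $Z_1,\dots,Z_4$, $\mathcal Z_4$ and $\mathcal W$ are obtained from holomorphic matrices by finitely many operations of linear algebra. Their dimensions are thus constant outside a proper analytic subset. It suffices to bound $\dim\mathcal W$ along one sequence that avoids this subset.

Choose the sequence so that $\mathrm{Im}\,\tau\to\infty$, the values of $\hbar$ are non-torsion and tend to a real irrational number, and $U\to U_0=\sum_tx_t$. The algebras $\mathcal A$ and $\mathcal A^0$ have the same Hilbert series. So in degrees at most five the ordered monomials eventually form a basis of $\mathcal A$, and the structure constants converge to those of $\mathcal A^0$. After passing to a subsequence, all our subspaces converge. Clearly $\lim Z_d\subset Z_d^0$.

*The limit of the ideal.* We claim that $\lim\mathcal Z_4\subset\mathcal Z_4^0$. By Lemma 6.1, for $d\le 4$ we have $Z_d=0$ unless $\ell$ divides $d$.

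- If $\ell\ge4$, or if $\ell=2$ and $Z_2=0$, then $\mathcal Z_4=Z_4$, and the claim is clear.
- If $\ell=3$, then $\mathcal Z_4=Z_3\mathcal A_1$. The multiplication map $Z_3^0\otimes\mathcal A_1^0\to\mathcal A_4^0$ is injective, so $\lim\mathcal Z_4=(\lim Z_3)\mathcal A_1^0$.
- Let $\ell=2$ and $Z_2\ne0$. The space $\lim Z_2$ is invariant under $\mathsf S$ and $\mathsf T$. The $\Omega_r$ have distinct $\mathsf S$-eigenvalues, and $\mathsf T$ permutes their lines transitively. Hence $\lim Z_2=Z_2^0$. Since $Z_4^0=Z_2^0Z_2^0$, a comparison of dimensions gives $Z_4=Z_2Z_2$, so $\mathcal Z_4=Z_2\mathcal A_2$. The elements of $Z_2$ commute, so $\dim\mathcal Z_4\le g\dim\mathcal A_2-\binom g2=\dim\mathcal Z_4^0$. As $\lim\mathcal Z_4\supset\mathcal Z_4^0$, the two spaces coincide.

Thus every $c\in\lim\mathcal W$ satisfies $D(c,U_0)U_0=0$ in $\bar{\mathcal A}=\mathcal A^0/(\Omega_r:\ r\in\mathbb Z_g)$.

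*Cancellation of $U_0$.* Let $f\in\bar{\mathcal A}$ be nonzero, and pick a monomial of $f$. Each $\Omega_r$ contains a variable missing from this monomial. Setting these $g$ variables to zero maps $\bar{\mathcal A}$ onto a skew polynomial ring. This ring is a domain in which $f$ and $U_0$ are nonzero. Hence $fU_0\ne0$. We conclude that $D(c,U_0)=0$ in $\bar{\mathcal A}$.

*Counting solutions.* The coefficient of $x_i^3$ gives $c_{ii}=0$. The coefficient of $x_i^2x_j$ then gives $c_{ji}=-\mathbf e(2\hbar\lambda_{ij})c_{ij}$, except when $\ell=2$ and $j=i+n/2$. This leaves $\binom n2$ unknowns if $\ell\ge3$, and $\binom n2+n/2$ unknowns if $\ell=2$.

By (4.3), every concordant triple whose monomial is nonzero in $\bar{\mathcal A}$ imposes one more linear condition. It involves the unknowns of all three pairs in the triple.

Let $\ell\ge3$. Choose $t$ with $kt\equiv n-1\pmod n$. Since $k<n-1$, the triple $\{0,1,t\}$ is concordant. Its monomial is not divisible by any $\Omega_r$: this is clear for $\ell\ge4$, and for $\ell=3$ it follows from $g\ge2$. So $\dim\mathcal W\le\binom n2-1$.

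Let $\ell=2$, so that $k=n/2-1$ and $n\ge6$. The $n$ triples $\{i,i+1,i+2\}$ are concordant, since $0<k<2k<n$. Their monomials are nonzero in $\bar{\mathcal A}$. The conditions are independent, because the pair $\{i,i+2\}$ occurs in only one of them. So $\dim\mathcal W\le\binom n2-n/2$. ■

## 6.2 The case $k=1$

**Theorem 6.2** *Let $k=1$, $n\ge5$, and let $\hbar$ be non-torsion. Then $\mathcal C\not\subset\mathcal Z$.*

**Proof.** We use the shuffle realization of [2]. Put $\kappa=2\hbar/n$. For $F\in V^{\otimes d}$, let $\hat F$ be the sum, over all permutations of $z_1,\dots,z_d$, of

$$F(z_1,\ z_2+\kappa,\ \dots,\ z_d+(d-1)\kappa)\prod_{i<j}\phi(z_i-z_j,\hbar).$$

By (5.1) and (A.2), $\hat F$ depends only on the class of $F$ in $\mathcal A$. If $\hat F=0$, the same is true for all multiples of $F$.

Let $f\in Z_d$ with $1\le d\le3$, and let $h\in V$. The equality $fh=hf$ gives

$$\sum_j\hat f(z_{\hat\jmath})\,h(z_j+d\kappa)\prod_{i\ne j}\phi(z_i-z_j,\hbar)=\sum_j h(z_j)\,\hat f(z_{\hat\jmath}+\kappa)\prod_{i\ne j}\phi(z_j-z_i,\hbar),$$

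where $z_{\hat\jmath}$ is the list of $d+1$ variables with $z_j$ omitted.

Evaluate this at the points $z,z+\hbar,\dots,z+(d-1)\hbar,w$, with $z,w$ generic. Since $\phi(-\hbar,\hbar)=0$, only four terms survive. They contain the values of $h$ at

$$z+d\kappa,\qquad w+d\kappa,\qquad z+(d-1)\hbar,\qquad w .$$

The first point differs from the others modulo $\Lambda$, because $2d\ne n(d-1)$. As $n\ge5$, we can choose $h$ vanishing at the last three points and not at the first. Hence

$$\hat f(z+\hbar,\dots,z+(d-1)\hbar,w)=0 .$$

For $d=1,2$ this means $\hat f=0$. Therefore $\hat F(z,z+\hbar,w)=0$ for every $F\in\mathcal Z_3$.

Now take $F=D(c,U)$ with $c\in\mathcal R(2\hbar)$. Choose $U\in V$ vanishing at $z+\kappa$ and $z+\hbar+\kappa$, but not at $w+\kappa$. Only the ordering $(z+\hbar,w,z)$ contributes to $\hat F(z,z+\hbar,w)$. By (5.1), its contribution is a nonzero multiple of

$$\phi(\hbar,-2\hbar)\,H(z+\hbar+\kappa,\ z+\kappa).$$

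This is nonzero for a suitable $H\in\wedge^2V$, because $V$ separates the points of the curve. So $D(c,U)\notin\mathcal Z$. ■

# 7 Appendix A: elliptic functions

**Definitions and identities.** Let $\theta_1(z|\tau)$ be the odd Jacobi theta function, and let $\wp$ be the Weierstrass function. The modulus is $\tau$ unless another one is indicated. The Kronecker function is

$$\phi(z,u)=\frac{\theta_1'(0)\,\theta_1(z+u)}{\theta_1(z)\,\theta_1(u)}. \tag{A.1}$$

It is symmetric, has period $1$ in each argument, and satisfies

$$\phi(z+\tau,u)=\mathbf e(-u)\phi(z,u),\quad \phi(-z,-u)=-\phi(z,u),\quad \phi(z,u)\phi(z,-u)=\wp(z)-\wp(u). \tag{A.2}$$

It also satisfies the Fay identity

$$\phi(x,u)\phi(y,v)=\phi(x-y,u)\phi(y,u+v)+\phi(y-x,v)\phi(x,u+v). \tag{A.3}$$

**Trigonometric limit.** For $|\mathrm{Im}\,z|,|\mathrm{Im}\,u|<n\,\mathrm{Im}\,\tau$,

$$\phi(z,u|n\tau)=\pi(\cot\pi z+\cot\pi u)+4\pi\sum_{r,s\ge1}\mathbf e(nrs\tau)\sin2\pi(rz+su). \tag{A.4}$$

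Substitute this into (1.1) with $0\le\alpha,\beta<n$. The terms of the double sum contain the factors $\mathbf e\big((nr\pm\beta)(ns\pm\alpha)\tau/n\big)$, so the sum tends to zero. Thus $\Phi_{\alpha,\beta}\to0$ if $\alpha\beta\ne0$. For $\beta\neq0$,

$$\Phi_{0,\beta}(u,v)\to\frac{\pi\,\mathbf e\big(u\,((\beta/n))\big)}{\sin\pi u}.$$

The limit of $\Phi_{\alpha,0}$ is obtained by symmetry.

# 8 Appendix B: identities for the $R$-matrix

**The associative Yang-Baxter equation.** Regard $\Phi$ as a function of $(u,\alpha)$ and $(v,\beta)$ in the group $\mathbb C\times\mathbb Z_n$. The exponent in (1.1) is biadditive, so $\Phi$ satisfies (A.3) on this group.

Each of the three products in (2.1) has a single term in its matrix element from $x_i\otimes x_j\otimes x_l$ to $x_p\otimes x_q\otimes x_r$, where $p+q+r=i+j+l$. This matrix element of (2.1) is (A.3), with $x,y,u,v$ replaced respectively by

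$$(u,\ p-i),\qquad (u',\ l-r),\qquad (v,\ k(q-i)),\qquad (v',\ k(r-j)).$$

**Unitarity.** The matrix element of $R(u,v)R(-u,v)$ from $x_i\otimes x_j$ to $x_p\otimes x_q$ is

$$\sum_{s\in\mathbb Z_n}\Phi_{p-s,\,k(q-s)}(u,v)\,\Phi_{s-i,\,k(j-s)}(-u,v).$$

Put $\delta=p-i=j-q$. If $\delta\ne0$, then by (A.3) the summand equals $f(s-\delta)-f(s)$, where

$$f(s)=\Phi_{\delta,\,k(q-s)}(0,v)\,\Phi_{i-s,\,-k\delta}(u,0).$$

So the sum vanishes. If $\delta=0$, then by (A.2) the sum equals

$$\sum_\beta\wp(v+\beta\tau|n\tau)-\sum_\alpha\wp(u+\alpha\tau|n\tau)=\wp(v)-\wp(u).$$

**The operator form for $k=1$.** The following formula is the realization of Felder and Pasquier [15] in our normalization. With $s=(v-u)/n$,

$$(R(u,v)F)(x,y)=\phi(x-y+s,u)\,F\big(x-\tfrac un,y+\tfrac un\big)+\phi(y-x-s,v)\,F\big(y-\tfrac vn,x+\tfrac vn\big). \tag{B.1}$$

Both terms on the right have the quasi-periodicity of $V\otimes V$, and their poles at $x-y+s\in\Lambda$ cancel. So the right-hand side defines an operator on $V\otimes V$. As a function of $u$, it has simple poles on $\Lambda$, with residue $1$ at $u=0$.

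In this realization $(\mathsf Sf)(z)=f(z+1/n)$ and $(\mathsf Tf)(z)=\mathbf e(z+\tau/2n)f(z+\tau/n)$. By (A.2), both sides of (B.1) satisfy

$$R(u+1,v)=\mathsf S_2\,R(u,v)\,\mathsf S_1^{-1},\qquad R(u+\tau,v)=\mathbf e(-v/n)\,\mathsf T_2\,R(u,v)\,\mathsf T_1^{-1}.$$

For real $v\notin\mathbb Z$, the difference of the two sides is therefore entire and bounded in $u$, hence constant. Iterating the second relation $n$ times shows that the constant is zero. Analytic continuation in $v$ gives (B.1).
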